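# Uniform Scheme Stability and Infrared Universality of Analytic Perturbation Theory at Every Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic perturbation theory (APT) is known from numerical studies to depend very little on the renormalization scheme. We prove a bound on this dependence that holds at every loop order and at all momenta down to zero, with sharp constants in the spacelike region. The hypothesis is that the perturbative coupling, followed along the timelike axis, flows back to zero. For every polynomial $\beta$ function this condition is shown to be necessary and sufficient for the universal infrared limits of APT, which answers a question of Gardi, Grunberg and Karliner. The condition is solved exactly at three loops, and it fails in every scheme for ten or more flavors. Explicit bounds are given for $\tau$ decay and for deep-inelastic sum rules.

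## 1. Analytic Running Coupling at Arbitrary Order

APT [1] replaces each power of the running coupling by the dispersion integral of its discontinuity. Milton, Solovtsov and Solovtsova [2] reported two benefits. The coupling has the infrared value $4\pi/\beta_0$, which they state to hold at all orders. Three-loop predictions are also nearly independent of the renormalization scheme (RS).

The RS stability has since been tested in many schemes [3], and the phenomenology has been carried to higher orders [4]. As far as we know, the evidence for stability remains numerical.

For the infrared value, Grunberg [5] gave a sufficient condition. Gardi, Grunberg and Karliner [6] solved the two-loop and Padé three-loop equations with the Lambert function, and found that two-loop universality requires $\beta_1>-\beta_0^2$. They asked whether, for a general higher-order $\beta$ function, universality follows whenever the timelike coupling approaches the trivial fixed point. We settle this first, because the same condition controls the RS dependence.

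We take $n_f$ massless flavors, with $\beta_0=11-2n_f/3>0$ and $\beta_1=102-38n_f/3$. Put $x=\beta_0\alpha/4\pi$ and $L=\ln(Q^2/\Lambda^2)$. At $N\ge2$ loops,

$$\frac{dx}{dL}=\beta(x)=-x^2P(x),\qquad P(x)=1+\sum_{j=1}^{N-1}b_jx^j. \tag{1}$$

Here $b_1=\beta_1/\beta_0^2$, and the other $b_j$ are real RS parameters. The variable $w=1/x$ obeys $dw/dL=P(1/w)$. For large $|w|$ with $\operatorname{Im}w\ge0$, the exact solution is

$$L=T(w)=w-b_1\ln w+g(w),\qquad g(w)=-\int_w^\infty\Big[\frac1{P(1/\xi)}-1+\frac{b_1}{\xi}\Big]d\xi . \tag{2}$$

For $y\ge0$, let $\gamma_y$ be the trajectory $t\mapsto x(t+iy)$ given by Eq. (2) at large $t$ and continued to smaller $t$ by Eq. (1). This is the continuation used in [6]. The real axis is invariant, so $\operatorname{Im}w>0$ on $\gamma_y$ when $y>0$. We say that $\gamma_y$ **returns** if it exists for all real $t$ and $x\to0$ as $t\to-\infty$.

The timelike axis corresponds to $\gamma_\pi$. With $\rho_n(t)=-\operatorname{Im}x^n(t+i\pi)$, the spacelike and timelike APT images of $x^n$ are

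$$\mathcal A_n(L)=\frac1\pi\int_{-\infty}^{\infty}\frac{\rho_n(t)\,dt}{1+e^{L-t}},\qquad \mathfrak A_n(L)=\frac1\pi\int_L^\infty\rho_n(t)\,dt . \tag{3}$$

We use the following published fact about complex polynomial vector fields [7, Sec. 2].

**(F)** A nonperiodic trajectory, followed backward, either reaches infinity in finite time or tends to a zero of the field. The nonstationary points that tend to a given zero form an open set.

### 1.1 The infrared limit

**Theorem 1.** *Let $\gamma_\pi$ exist for all real $t$, so that Eq. (3) is defined. The following are equivalent.*

- (a) *$\gamma_\pi$ returns.*
- (b) *$x(L)$ is holomorphic for $\operatorname{Im}L\ge\pi$, and $Lx(L)\to1$ as $|L|\to\infty$ there.*
- (c) *$\mathcal A_n(-\infty)=\mathfrak A_n(-\infty)=\delta_{n1}$ for all $n\ge1$. In particular $\alpha^{\rm APT}(0)=4\pi/\beta_0$.*
- (d) *$\mathcal A_n(-\infty)=\delta_{n1}$ for $1\le n\le N$.*

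The half-plane in (b) is part of what [7] calls a sepal zone. We construct it directly, since the argument also applies to Padé $\beta$ functions.

*Proof.* By (F), $x$ tends to a zero $x_*$ of $\beta$ as $t\to-\infty$. So $\rho_n$ is bounded and has a limit there. The difference $\mathcal A_n-\mathfrak A_n$ is the convolution of $\rho_n$ with an odd integrable kernel, and therefore tends to zero. It suffices to study $\mathfrak A_n$.

(a)⇒(b). In the $w$ plane, $\gamma_\pi$ is a simple curve whose tangent $P(1/w)$ tends to 1 at both ends. A large circle $|w|=\lambda$ meets it exactly twice, at arguments tending to $0$ and $\pi$. Close the inner part of $\gamma_\pi$ with the upper arc of this circle. The result is a positively oriented Jordan curve $\Gamma$ in the open upper half-plane.

The tangent of $\Gamma$ turns through $2\pi$ in total. The arc contributes $\pi+o(1)$, and each of the two corners contributes $\pi/2+o(1)$. Hence $\arg P(1/w)$ changes by $o(1)$ along $\gamma_\pi$. It also changes by $o(1)$ along the arc, so the winding number of $P(1/w)$ on $\Gamma$ is zero. The only possible pole is $w=0$, which lies outside $\Gamma$. Thus $P(1/w)$ has no zero in the region $\Omega$ above $\gamma_\pi$.

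It follows that $T$ continues holomorphically to $\overline\Omega$, and that $T=t+i\pi$ along all of $\gamma_\pi$. On the arc, $T=w(1+o(1))$. For fixed $L$ with $\operatorname{Im}L>\pi$ and large $\lambda$, the function $T-L$ therefore has winding number one on $\Gamma$. So $L$ has exactly one preimage in $\Omega$.

Since $T'\ne0$, this preimage is holomorphic in $L$ up to and across the boundary line. It tends to infinity with $L$, because $T$ is bounded on bounded sets. Equation (2) then gives $Lx\to1$.

(b)⇒(c). By Eq. (2), $\operatorname{Im}w$ is bounded on $\gamma_\pi$, so $\rho_n=O(t^{-2})$ for all $n\ge1$. Closing the contour with a large upper semicircle gives

$$\int_{-\lambda}^{\lambda}x^n(t+i\pi)\,dt\to-i\pi\delta_{n1}.$$

(c)⇒(d) is immediate.

(d)⇒(a). Suppose $x_*\ne0$. If $x_*$ is not real, then $\rho_1$ has a positive limit and $\mathfrak A_1$ diverges. So $x_*$ is real, of multiplicity $m$ say. Put $z=1-x/x_*$.

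For $1\le k\le m$, the polynomial $\beta/z^k$ is a real combination of $x^2,\dots,x^N$. Its timelike image is $\pi^{-1}\operatorname{Im}\int_0^x z^{-k}dx$, and this tends to zero by (d). Hence

$$\arg z\to0,\qquad \operatorname{Im}z^{1-k}\to0\quad(2\le k\le m).$$

Let $\varphi(z)$ be a local primitive of $dx/\beta$ that is real for small $z>0$. It is a real combination of $\ln z$ and these powers, plus a holomorphic function. So $\operatorname{Im}\varphi\to0$. Since $d\varphi/dt=1$, in fact $\operatorname{Im}\varphi=0$ on the end of the trajectory.

On the other hand, $z\varphi'(z)=Cz^{1-m}(1+O(z))$ with $C$ real and nonzero. The angular derivative of $\operatorname{Im}\varphi$ equals $\operatorname{Re}(z\varphi')$, so it does not vanish for small $|z|$ and $|\arg z|$. Then $\operatorname{Im}\varphi=0$ forces $z$ to be real, which is impossible on $\gamma_\pi$. ∎

The proof of (a)⇒(b)⇒(c) is unchanged for a rational $\beta$ function whose poles are all real. With complex poles, the question of [6] has a negative answer. Take $b_1>-1$ and

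$$\frac1{P(x)}=\frac1{1+b_1x}+\frac{c\,x^2}{1+K^2x^2}.$$

For $c=0$, $\gamma_\pi$ returns by [6] or by Theorem 2 below. Choose $K$ greater than the supremum of $\operatorname{Im}w$ on it. A small real $c$ changes $T$ by $O(c)$, uniformly near this curve. The curve therefore moves by $O(c)$ and still returns.

Now $\Gamma$ encloses the pole $w=iK$ of $x\,dL=T'(w)\,dw/w$, whose residue is $-c/2K^2$. Consequently $\mathcal A_1(-\infty)=1+c/K^2$, which is not the universal value.

### 1.2 Schemes in which the coupling returns

**Theorem 2.** *The trajectory $\gamma_y$ returns if and only if $y>h$, where*

$$h=\pi\sum_{w_j\in J}\operatorname{Res}_{w_j}\frac1{P(1/w)}\ \ge\ \max(0,-\pi b_1). \tag{4}$$

*Here $J$ is a conjugation-symmetric set of zeros of $P(1/w)$ that contains all positive zeros and no negative ones. In particular:*

- (i) *For $10\le n_f\le16$, $\gamma_\pi$ returns in no scheme and at no order $N\ge2$.*
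- (ii) *At three loops, $\gamma_\pi$ returns if and only if*

$$b_1>-1\quad\text{and}\quad b_2>-\sigma(1+\sigma)^2,\qquad \sigma=\sqrt{1+b_1}. \tag{5}$$

*Proof.* Choose $R$ with $\sum_j|b_j|R^{-j}<1$. If $y$ exceeds the maximum of $\operatorname{Im}T$ on the upper semicircle $|w|=R$, then $\gamma_y$ never reaches that semicircle. Outside it, $\operatorname{Re}(dw/dt)$ has a positive lower bound, so $\gamma_y$ returns.

The proof of (a)⇒(b) applies at any positive height, so the set of returning heights is closed upward. It is open by (F), and it does not contain $0$. It is therefore an interval $(h,\infty)$ with $h\ge0$. On a returning trajectory, Eq. (2) gives $\operatorname{Im}w\to y+\pi b_1$ as $t\to-\infty$. Hence $h\ge-\pi b_1$.

By openness, $\gamma_h$ cannot tend to a nonzero fixed point. It thus reaches $w=0$ in finite time. If $h>0$, join $\gamma_h$ to its mirror image at large $w$. The integral of $dT$ around the resulting loop is $2ih$. This gives Eq. (4), with $J$ the set of enclosed zeros. If $h=0$, there is no positive zero and we take $J$ empty.

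Statement (i) follows because $b_1<-1$ for those flavor numbers.

For (ii), $T'=w^2/(w^2+b_1w+b_2)$, and its residues sum to $-b_1$. If $b_2\ge0$, then $J$ contains all the zeros or none, so $h=\max(0,-\pi b_1)$.

If $b_2<0$, then $J$ consists of the positive zero $w_+$, and $h=\pi w_+^2/(2w_++b_1)$. For $b_1>-1$, the condition $h<\pi$ reads $|w_+-1|<\sigma$. The lower inequality is automatic, since $w_+>\max(0,1-\sigma^2)\ge1-\sigma$. The upper one says that $w^2+b_1w+b_2>0$ at $w=1+\sigma$, which is Eq. (5). ∎

At two loops this reproduces the threshold $n_f=9.68$ of [6], rather than the value $8.05$ of [2]. For three flavors, Eq. (5) becomes $c_2>-37.02\ldots$, where $c_2=81b_2/16$ is the coefficient used in [2].

Below that value, $\gamma_\pi$ is trapped between $\gamma_h$ and the positive axis. It ends at $w_+$, with $\arg(w-w_+)\to\pi^2/h$. Integrating $T'\,dw/w$ by partial fractions gives $\mathfrak A_1(-\infty)=1/w_+<1$. So even for three flavors, universality requires a hypothesis.

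### 1.3 Size of the expansion functions

For a function $F(L)$, define $\mathcal A[F]$ and $\mathfrak A[F]$ by Eq. (3) with $F$ in place of $x^n$. Suppose that $F$ is holomorphic and $O(|L|^{-2})$ for $\operatorname{Im}L\ge\pi$. Then

$$\mathcal A[F](L)=-2\operatorname{Re}\sum_{k\ge1}F(L+2\pi ik),\qquad \mathfrak A[F](L)=-\frac1\pi\operatorname{Re}\int_\pi^\infty F(L+iy)\,dy. \tag{6}$$

To prove the first formula, put $\zeta=t+i\pi$. The kernel in Eq. (3) becomes $1/(1-e^{L-\zeta})$, which has unit residues at $\zeta=L+2\pi ik$. Close the contour with rectangles whose upper sides lie at odd multiples of $\pi$. The second formula follows by rotating the ray of integration.

At one loop, the sum in Eq. (6) is the partial-fraction form of the known closed expressions (see [8]). Theorem 1 makes it available at every order. The spacelike functions are thus determined by the coupling on the lines $\operatorname{Im}L=2\pi k$, away from all Landau singularities.

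**Theorem 3.** *Let $\gamma_\pi$ return, and put $\varepsilon(y)=\max_t|x(t+iy)|$. For $n\ge2$ and all real $L$,*

$$|\mathcal A_n|\le E_n:=2\sum_{k\ge1}\varepsilon(2\pi k)^n,\qquad |\mathfrak A_n|\le\mathfrak E_n:=\frac1\pi\int_\pi^\infty\varepsilon(y)^n\,dy. \tag{7}$$

*For every such $\beta$ function, $\sup_L|\mathcal A_n|/E_n\to1$ as $n\to\infty$. For $P\equiv1$ and even $n$, the first bound is attained.*

*Proof.* The bounds follow from Eq. (6). The function $\varepsilon$ is $O(1/y)$, and it decreases strictly by the maximum principle. For large $n$, the terms with $k\ge2$ are therefore exponentially smaller than the first.

At a maximum of $|x(t+2\pi i)|$, the logarithmic derivative of $x$ is purely imaginary and nonzero. A shift of $t$ by $O(1/n)$ makes $x^n$ real and changes $|x|^n$ by a factor $1-O(1/n)$. This proves the limit.

For $P\equiv1$ we have $x=1/L$ and $\varepsilon=1/y$. At $L=0$ and even $n$, all terms of the sum in Eq. (6) are maximal and have the same sign. ∎

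The hypothesis and the constants can be checked from the coefficients alone.

**Lemma.** *Let $b_1\ge0$, and set $b_N=0$. Suppose that $S=\sum_{j\ge1}|b_j|R^{-j}<1$, that $0<R<\pi+\delta$, and that*

$$\delta\le\frac{b_1}2\Big(\pi-\arcsin\frac{b_1}R\Big)-\frac1{1-S}\sum_{k=2}^N\frac{|b_k-b_1b_{k-1}|}{(k-1)R^{k-1}}. \tag{8}$$

*Then $\gamma_\pi$ returns, and $\varepsilon(y)\le1/(y+\delta)$ for $y\ge\pi$. Hence*

$$E_n\le2\sum_{k\ge1}\frac1{(2\pi k+\delta)^{n}},\qquad \mathfrak E_n\le\frac1{\pi(n-1)(\pi+\delta)^{n-1}}. \tag{9}$$

*Proof.* Let $|w|\ge R$ and $\theta=\arg w\in[0,\pi]$. We have

$$\frac1P-1+b_1x=-\frac1P\sum_{k=2}^N(b_k-b_1b_{k-1})x^k.$$

Radial integration bounds $|g(w)|$ by the term subtracted in Eq. (8). Maximizing over $\theta$ and using the convexity of $\arcsin$,

$$|w|\sin\theta-b_1\theta\le|w|-\frac{\pi b_1}2+|w|\int_0^{b_1/|w|}\!\arcsin \xi\,d\xi\le|w|-\frac{b_1}2\Big(\pi-\arcsin\frac{b_1}R\Big).$$

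Thus $\operatorname{Im}T\le|w|-\delta$. For $y\ge\pi$ this gives $|w|\ge y+\delta>R$ on $\gamma_y$, so the trajectory cannot reach $|w|=R$. It returns because $\operatorname{Re}(dw/dt)\ge1-S$. ∎

In the $\overline{\rm MS}$ scheme with three flavors [9],

$$(b_1,b_2,b_3,b_4)=(0.7901,\ 0.8832,\ 1.8428,\ 2.2080).$$

At $R=4$, the right side of Eq. (8) exceeds $1.04$, $1.01$ and $1.01$ for $N=3$, $4$ and $5$. We may therefore take $\delta=1$. This proves infrared universality for the exact solution through five loops.

Table 1 evaluates Eq. (9), with the sum over $k\ge3$ bounded by the integral from $k=5/2$. The value $\delta=0.73$ is needed in Sec. 2.2.

*Table 1. Upper bounds from Eq. (9), in units of $10^{-4}$.*

| | $n=4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|
| $E_n$, $\delta=1$ | 7.93 | 1.03 | 0.138 | 0.019 | 0.0026 |
| $\mathfrak E_n$, $\delta=1$ | 15.0 | 2.71 | 0.523 | 0.106 | 0.022 |
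| $E_n$, $\delta=0.73$ | 9.2 | 1.31 | 0.19 | | |
| $\mathfrak E_n$, $\delta=0.73$ | 18.3 | 3.55 | 0.74 | | |

## 2. Scheme Dependence and Inclusive $\tau$ Decay

### 2.1 The general bound

Consider a QCD correction $d^{\rm PT}=a+d_1a^2+\dots+d_{N-1}a^N$, with $a=\alpha/\pi$, such as the correction to the Adler function. Write

$$d^{\rm PT}=\frac4{\beta_0}f,\qquad f=x+\sum_{k=1}^{N-1}f_kx^{k+1},\qquad f_k=\Big(\frac4{\beta_0}\Big)^kd_k.$$

Its APT images are $d=(4/\beta_0)\mathcal A[f]$ and $r=(4/\beta_0)\mathfrak A[f]$. For the Adler function, the correction to the $\tau$ ratio is [2]

$$\Delta_\tau=2\int_0^1(1-\xi)^2(1+2\xi)\,r(s=\xi M_\tau^2)\,d\xi. \tag{10}$$

Following Stevenson [10], label a scheme by $u_1=f_1$ and $u_j=b_j$ for $2\le j\le N-1$. The coupling is evaluated at $L=\ell+u_1$, where $\ell$ is $\ln Q^2$ in RS-invariant units. A change of $\ln\mu^2$ shifts $u_1$ by the same amount. Differentiating Eq. (2) at fixed $\ell$ gives $\partial x/\partial u_j=v_j(x)$, where

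$$v_1=\beta,\qquad v_j=x^2P(x)\int_0^x\frac{\xi^{j-2}\,d\xi}{P(\xi)^2}\quad(j\ge2).$$

The coefficients $f_k$ vary so as to cancel the terms through order $x^N$. What remains is

$$\frac{\partial f}{\partial u_j}\Big|_\ell=\sum_{n>N}e_{jn}x^n, \tag{11}$$

where $e_{jn}$ is the coefficient of $x^n$ in $f'(x)v_j(x)$. For a change of scale the sum ends at $n=2N$, and

$$e_{1n}=-\sum_{i+k=n-2}(k+1)\,b_if_k\qquad(b_0=f_0=1,\ \ 0\le i,k\le N-1). \tag{12}$$

**Theorem 4.** *Let two $N$-loop schemes be joined by a piecewise smooth path along which $\gamma_\pi$ returns. For every $\Lambda$, their APT predictions $d$ and $\tilde d$ obey*

$$\sup_{Q^2\ge0}|d-\tilde d|\le\frac4{\beta_0}\int_{\rm path}\sum_j|du_j|\sum_{n>N}|e_{jn}|\,E_n. \tag{13}$$

*The same bound, with $\mathfrak E_n$ in place of $E_n$, holds for $r(s)$ at all $s$ and for $\Delta_\tau$. Moreover,*

$$\int_{-\infty}^\infty\ell^{\,p}\,(d-\tilde d)\,d\ell=0,\qquad p=0,\dots,N-2, \tag{14}$$

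*so the two predictions either coincide or cross at least $N-1$ times.*

*Proof.* Let $F(\ell)$ be the difference of the two functions $f$. By Theorem 1 it is holomorphic for $\operatorname{Im}\ell\ge\pi$. Solutions of Eq. (1) depend smoothly on parameters, so $F$ is the integral of $\sum_j(\partial f/\partial u_j)\,du_j$ along the path.

For large $|\ell|$, inversion of Eq. (2) gives $x=O(1/|\ell|)$, uniformly on the compact path. Hence $F=O(|\ell|^{-N-1})$ by Eq. (11), and Eq. (6) applies to $F$.

The whole of $\gamma_y$ lies in the disk $|x|\le\varepsilon(y)$. If the series (11) converges absolutely on that disk, it represents the derivative along all of $\gamma_y$, by analytic continuation from large $t$. Therefore

$$|F(t+iy)|\le\int_{\rm path}\sum_j|du_j|\sum_{n>N}|e_{jn}|\,\varepsilon(y)^n,$$

and this is trivially true if the right side diverges. Substitution in Eq. (6) proves the bounds for $d$ and $r$. The bound for $\Delta_\tau$ follows because the weight in Eq. (10) is positive and has unit integral.

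Finally, $\int\ell^pF(\ell+2\pi ik)\,d\ell=0$, as one sees by closing the contour upward. The integral of the modulus is $O(k^{p-N})$, which is summable for $p\le N-2$. This proves Eq. (14).

Suppose a nonzero difference $d-\tilde d$ had at most $N-2$ sign changes. Its product with the polynomial having simple zeros at those points would have constant sign, contradicting Eq. (14). ∎

The oscillation of the individual $\mathcal A_n$ was noticed by Shirkov [11]. Equation (14) gives an exact consequence for the comparison of schemes.

By Theorem 2, any two returning three-loop schemes can be joined by a straight path of the required kind. At any order, a change of scale leaves the trajectory unchanged, and Eq. (13) gives

$$\sup_{Q^2}\Big|\frac{\partial d}{\partial\ln\mu^2}\Big|\le\frac4{\beta_0}\sum_{n=N+1}^{2N}|e_{1n}|\,E_n. \tag{15}$$

For $P\equiv1$ the derivative is $-(4/\beta_0)Nf_{N-1}\mathcal A_{N+1}$. By Theorem 3, Eq. (15) is then an equality for every odd $N$. Its constant therefore cannot be lowered in general.

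For $\delta=1$ and $n\ge4$, Eq. (9) gives $E_n\le2.24\,(2\pi+1)^{-n}$. With three flavors, $x=1/(2\pi+1)$ corresponds to $\alpha=0.192$. So in $\overline{\rm MS}$ at three to five loops, the spacelike APT scale sensitivity at any momentum is at most $2.24$ times the ordinary one at $\alpha=0.192$, with the terms of the latter added in absolute value.

### 2.2 The three-loop domain

For the Adler function with three flavors, $d_1=1.6398$ and $d_2=6.3710$ in $\overline{\rm MS}$. The three-loop RS invariant is

$$\omega=b_2+f_2-b_1f_1-f_1^2=1.0347.$$

The domain examined in [2], based on Rączka's cancellation criterion [12], is

$$|b_2|+|f_2|+b_1|f_1|+f_1^2\le2\omega.$$

Writing $q^\pm=\max(\pm q,0)$, this is equivalent to either of

$$b_2^-+f_2^-+b_1f_1^++f_1^2\le\frac\omega2,\qquad b_2^++f_2^++b_1f_1^-\le\frac{3\omega}2. \tag{16}$$

It contains the effective-charge (ECH) scheme, in which $f_1=f_2=0$ and $b_2=\omega$.

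**Corollary.** *For every scheme in this domain, every $\Lambda$ and every $Q^2\ge0$,*

$$|d-d^{\rm ECH}|<1.4\times10^{-3},\qquad |\Delta_\tau-\Delta_\tau^{\rm ECH}|<3.1\times10^{-3}. \tag{17}$$

*Proof.* Equation (16) gives $-0.52\le b_2\le1.56$, $|f_2|\le3\omega/2$ and $-0.72\le f_1\le0.43$.

Take $R=3.8$. As a function of $b_2$, the term subtracted in Eq. (8) is a nonnegative convex function divided by a positive concave one. It is therefore largest at an endpoint. At $b_2=-0.52$ and $b_2=1.56$, the right side of Eq. (8) equals $0.741$ and $0.736$. So $\delta=0.73$ is admissible throughout, and $|x|\le1/3.87$ for $\operatorname{Im}L\ge\pi$.

Starting from the ECH scheme, first vary $b_2$ at $f_1=0$, so that $f_2=\omega-b_2$. The identity $(x/P)'=(1-b_2x^2)/P^2$ gives

$$\frac{\partial f}{\partial b_2}=3f_2x^5+b_2(1+3f_2x^2)\,x^2P\int_0^x\frac{\xi^2\,d\xi}{P(\xi)^2}.$$

Since $|P-1|\le0.31$, the modulus is at most $(3|f_2|+1.21|b_2|)\,|x|^5$. This pointwise bound can replace the series in the proof of Theorem 4. The integral of its coefficient along this leg is at most

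$$\Big(\frac{27}8+1.21\cdot\frac58\Big)\omega^2<4.5.$$

Next vary $f_1=u$ from $0$ to its final value at fixed $b_2$. This leg stays in the domain: use the first form of Eq. (16) where $f_2\ge0$, and the second where $f_2<0$. By Eq. (12),

$$-e_{14}=3\omega-2b_2+5b_1u+3u^2,\qquad -e_{15}=2b_2u+3b_1f_2,\qquad -e_{16}=3b_2f_2.$$

Equation (16) implies

$$-1.31<5b_1u+3u^2\le-e_{14}\le4\omega+5b_1u-2b_1u^++u^2.$$

The last expression exceeds $1.8$ on the allowed interval, so it bounds $|e_{14}|$. Its integral from $0$ to either end is less than $2.1$ in modulus.

From $|b_2|+|f_2|\le2\omega$ and $|f_2|\le3\omega/2$ we get $|e_{15}|\le4.43$ and $|e_{16}|\le3\omega^2$. Their integrals are less than $3.2$ and $2.4$.

The two legs together give $\tfrac49(2.1E_4+7.7E_5+2.4E_6)$, and the same expression with $\mathfrak E_n$ in the timelike case. Table 1 now yields Eq. (17). ∎

The bounds are close to the observed variation. The two lower corners of the domain lie at $b_2=0$, with $f_1=-0.719$ and $f_1=0.425$. On the segment joining them, $R=4$ and $\delta=0.96$ are admissible, and the integrals of $|e_{14}|$ and $|e_{15}|$ are $3.34$ and $2.85$.

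Theorem 4 then limits the difference in $\Delta_\tau$ between the corners to $2.7\times10^{-3}$ for all $\Lambda$. This is about $1.4\%$ of the value $\Delta_\tau=0.1881$ used in [2], where $0.8\%$ was found at the fitted $\Lambda$.

### 2.3 Four loops

The next Adler coefficient is $d_3=49.076$ [13]. Equations (12) and (15), with $\delta=1$, give the first four rows of Table 2. The certified scale sensitivity decreases from three to four loops in both regions.

*Table 2. Bounds on $|\partial/\partial\ln\mu^2|$ in $\overline{\rm MS}$ with $n_f=3$, at the standard scale $\mu^2=Q^2$. They hold for all momenta and all $\Lambda$. Entries are rounded upward.*

| Quantity | $N$ | $-e_{1n}$ for $n=N+1,\dots,2N$ | Bound |
|---|---|---|---|
| $d$ | 3 | 5.82, 4.28, 3.34 | $2.3\times10^{-3}$ |
| $d$ | 4 | 23.4, 19.7, 22.2, 31.8 | $1.3\times10^{-3}$ |
| $r,\ \Delta_\tau$ | 3 | 5.82, 4.28, 3.34 | $4.5\times10^{-3}$ |
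| $r,\ \Delta_\tau$ | 4 | 23.4, 19.7, 22.2, 31.8 | $3.5\times10^{-3}$ |
| $\Delta_{\rm Bj}$ | 3 | 15.4, 12.3, 10.6 | $6.1\times10^{-3}$ |
| $\Delta_{\rm Bj}$ | 4 | 75.9, 65.3, 76.6, 114 | $4.0\times10^{-3}$ |

## 3. Deep-Inelastic Sum Rules at Four Loops

### 3.1 Bjorken sum rule

At leading twist, $\Gamma_1^{p-n}=\frac16|g_A/g_V|\,(1-\Delta_{\rm Bj})$. For three flavors, the $\overline{\rm MS}$ coefficients of $\Delta_{\rm Bj}$ are $d_1=3.5833$, $d_2=20.2153$ and $d_3=175.7$ [13]. They give the last two rows of Table 2. At four loops,

$$\sup_{Q^2\ge0}\Big|\frac{\partial\Delta^{\rm APT}_{\rm Bj}}{\partial\ln\mu^2}\Big|_{\mu=Q}\le0.004.$$

In ordinary perturbation theory, Eq. (11) gives a modulus of $0.30$ for the same derivative at $\alpha=0.5$, and it grows without limit as $\alpha$ increases.

### 3.2 Gross–Llewellyn Smith sum rule

Here $d_1$ is unchanged, while singlet terms lower $d_2$ and $d_3$ to about $18.98$ and $160.4$ [14]. All the $b_i$ and $f_k$ in Eq. (12) remain positive, so no $|e_{1n}|$ increases. Both Bjorken bounds in Table 2 therefore hold for $\Delta_{\rm GLS}$ as well.

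## 4. Conclusions

- For every polynomial $\beta$ function, the APT expansion functions have their universal infrared limits exactly when the timelike coupling returns to zero. Sufficiency extends to Padé $\beta$ functions with real poles and can fail with complex poles.
- The condition holds in three-flavor $\overline{\rm MS}$ through five loops. It reduces to Eq. (5) at three loops, and it fails in every polynomial scheme for $10\le n_f\le16$.
- Under this condition, the RS dependence at any order obeys the explicit bound (13) at all momenta. The spacelike expansion parameter is exactly $\varepsilon(2\pi)$, which corresponds to $\alpha\le0.192$ in three-flavor $\overline{\rm MS}$ at three to five loops.
- The stability observed in [2] now has a proof on the whole three-loop domain, for every $\Lambda$, with explicit scale bounds at four loops.

These results compare truncated predictions for a fixed number of massless flavors. They do not assert convergence as $N\to\infty$, since the coefficients $e_{jn}$ may grow factorially. Nor do they bound power corrections or quark-mass effects.

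## References

1. D. V. Shirkov and I. L. Solovtsov, Phys. Rev. Lett. **79**, 1209 (1997); K. A. Milton and I. L. Solovtsov, Phys. Rev. D **55**, 5295 (1997).
2. K. A. Milton, I. L. Solovtsov and O. P. Solovtsova, hep-ph/9808457.
3. I. L. Solovtsov and D. V. Shirkov, hep-ph/9711251; K. A. Milton, I. L. Solovtsov and V. I. Yasnov, hep-ph/9802282; K. A. Milton et al., hep-ph/0003030; D. V. Shirkov and I. L. Solovtsov, hep-ph/0611229.
4. V. L. Khandramai et al., arXiv:1106.6352; C. Ayala et al., arXiv:1708.06284; I. A. Zemlyakov, I. L. Chuev and A. V. Kotikov, arXiv:2608.05894; I. A. Zemlyakov et al., arXiv:2611.36698.
5. G. Grunberg, hep-ph/9705290 and hep-ph/9705460.
6. E. Gardi, G. Grunberg and M. Karliner, JHEP **07**, 007 (1998), hep-ph/9806462.
7. B. Branner and K. Dias, J. Difference Equ. Appl. **16**, 463 (2010), arXiv:0905.2293, extending work of A. Douady, F. Estrada and P. Sentenac.
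8. A. P. Bakulev, S. V. Mikhailov and N. G. Stefanis, hep-ph/0506311.
9. T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, Phys. Lett. B **400**, 379 (1997); P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **118**, 082002 (2017).
10. P. M. Stevenson, Phys. Rev. D **23**, 2916 (1981).
11. D. V. Shirkov, hep-th/9810246 and hep-ph/0408272.
12. P. A. Rączka, Z. Phys. C **65**, 481 (1995).
13. P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **101**, 012002 (2008); **104**, 132004 (2010).
14. P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and J. Rittinger, Phys. Lett. B **714**, 62 (2012).
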